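\documentclass[final,1p]{elsarticle}

\usepackage{amssymb,amsthm,amsfonts,amsmath,mathtools}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\def\rd{\mathrm{d}}
\def\Lip{\operatorname{Lip}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\be{\mathbf{e}}

\begin{document}

\begin{frontmatter}

\title{Path-dependent Hamilton--Jacobi equations: \\
Large-time convergence of viscosity solutions \\ and a recurrence criterion for the memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    We study the large-time behavior of viscosity solutions of autonomous, spatially periodic, path-dependent Hamilton--Jacobi equations with coinvariant derivatives.
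    The Hamiltonian is generated by a strictly convex superlinear Lagrangian with finite or infinite memory.
    If the Lagrangian is continuously differentiable in the past values of the path and the memory has a finite first moment, then the solution minus a linear function of time converges uniformly to a stationary solution.
    Lipschitz continuity in the supremum norm, which suffices for uniqueness, does not suffice for convergence, however small the delay and the Lipschitz constant are.
    For smooth Lagrangians with a given memory kernel, we obtain two necessary and sufficient conditions.
    Convergence holds for all of them if and only if the kernel has a finite first moment.
    The time increments of the solution converge for all of them if and only if the symmetric random walk generated by the kernel is recurrent.
    The proofs use pairs of opposite time changes, as in the Mermin--Wagner theorem, and the necessity of recurrence is derived from the corona theorem.
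\end{abstract}

\begin{keyword}
Path-dependent Hamilton--Jacobi equation \sep
Coinvariant derivatives \sep
Viscosity solution \sep
Large-time behavior \sep
Weak KAM theory \sep
Recurrence

\MSC[2020] 35R15 \sep 35F21 \sep 35B40 \sep 49L25
\end{keyword}

\end{frontmatter}

\section{Introduction}

    This paper is concerned with the behavior over long time horizons of viscosity solutions of first-order path-dependent Hamilton--Jacobi equations with coinvariant derivatives.
    These are the dynamic programming equations of control problems with delay (see the survey \cite{GL}).
    Their theory on a fixed time interval is by now well developed (see, e.g., \cite{Lukoyanov,BK,GP,Jiang}).
    In particular, the comparison theorem of \cite{G} asks of the Hamiltonian only continuity and a local Lipschitz condition in the supremum norm.
    We take this theorem as a starting point and ask what happens to the solution as the horizon tends to infinity.

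    For equations on the torus without memory, the answer is classical.
    If the Hamiltonian is autonomous, strictly convex, and superlinear, then the solution minus a linear function of time converges to a stationary solution.
    This is Fathi's theorem \cite{Fathi}; see also \cite{NR,BS,DS,BIM}.
    No smoothness in the state variable is needed \cite{BS,DS}, but the statement fails for time-periodic Hamiltonians \cite{FM}.
    We are not aware of any convergence theorem of this kind for first-order path-dependent equations.

    Memory creates a new obstruction.
    The classical proofs rest on conservation of energy or on a rescaling of time.
    Without memory, running a trajectory at a slightly different speed affects the Lagrangian only through the velocity.
    With memory, it also changes the history on which the Lagrangian depends.
    A delay is thus a built-in clock, which may lock the phase of an optimal oscillation and prevent convergence even though the equation is autonomous.

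    We identify the regularity and the decay of memory that exclude such locking.
    Theorem \ref{thm_C1} establishes convergence for Lagrangians that are continuously differentiable in the past values of the path, provided that the memory has a finite first moment.
    This covers any combination of point and distributed delays on a bounded interval.
    Theorem \ref{thm_Lip} shows that differentiability cannot be replaced by the Lipschitz condition.
    Theorem \ref{thm_kernel} treats smooth Lagrangians with an arbitrary finite memory kernel $m$.
    In this class, convergence always holds if and only if $m$ has a finite first moment.
    The time increments of the solution always converge if and only if the symmetric random walk generated by $m$ is recurrent.

    The positive results are obtained by comparing an optimal trajectory with two of its time changes, one ending later and the other earlier.
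    The first-order terms cancel, and the value functional turns out to be asymptotically concave in the horizon.
    For smooth Lagrangians, the remaining term is bounded by a nonlocal Dirichlet energy of the time change on a half-line.
    We show that this energy can be made arbitrarily small exactly in the recurrent case.
    The converse part of this statement requires a finite energy flow that never leaves the half-line, and we obtain it from the corona theorem.

    Section \ref{section_HJ} introduces the equation and its viscosity solution.
    Section \ref{section_main} contains the main results and relates them to earlier work.
    Estimates for optimal trajectories are derived in Section \ref{section_estimates}, and time changes are studied in Section \ref{section_time}.
    The proofs of the main results are completed in Section \ref{section_proofs}.

\section{Path-dependent Hamilton--Jacobi equation and value functional}
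\label{section_HJ}

    Fix $n \in \mathbb{N}$.
    We write $|\cdot|$ and $\langle \cdot, \cdot \rangle$ for the Euclidean norm and inner product in $\R^n$, and $B(k)$ for the closed ball of radius $k$ about the origin.
    Let $X \coloneq C((- \infty, 0], \R^n)$ carry the topology of locally uniform convergence.
    Its elements are called histories.
    For a continuous function $x$ on $(- \infty, T]$ and $t \leq T$, the history $x_t \in X$ is given by $x_t(\theta) \coloneq x(t + \theta)$.
    For a functional $w$ on a set $Y$, put $\|w\|_Y \coloneq \sup_Y |w|$.
    Let $d(v)$ be the distance from $v \in \R^n$ to $\Z^n$, and let
    \begin{equation*}
        I_j \coloneq [- j - 1, - j],
        \quad d_j(\xi, \zeta) \coloneq \max_{\theta \in I_j} d(\xi(\theta) - \zeta(\theta)),
        \quad j = 0, 1, \ldots
    \end{equation*}

    A Lagrangian $L \colon X \times \R^n \to [1, \infty)$ and a terminal functional $\sigma \colon X \to \R$ are given.
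    The following assumptions are in force throughout the paper.
    \begin{itemize}
        \item[$(A.1)$]
        For every $\xi \in X$, the function $L(\xi, \cdot)$ is continuously differentiable and strictly convex, and $L(\xi, v) / |v| \to \infty$ as $|v| \to \infty$.

        \item[$(A.2)$]
        There is a summable sequence $a_j \geq 0$ such that, for all $\xi$, $\zeta \in X$, $v \in \R^n$,
        \begin{equation*}
            |L(\xi, v) - L(\zeta, v)|
            \leq L(\xi, v) \rho(\xi, \zeta),
            \quad \rho(\xi, \zeta) \coloneq \sum_{j \geq 0} a_j d_j(\xi, \zeta).
        \end{equation*}

        \item[$(A.3)$]
        There are $N_0 \in \mathbb{N}$ and $\lambda > 0$ such that $|\sigma(\xi) - \sigma(\zeta)| \leq \lambda \max_{j < N_0} d_j(\xi, \zeta)$ for all $\xi$, $\zeta \in X$.
    \end{itemize}
    The bound $L \geq 1$ is only a normalization.
    Both $L$ and $\sigma$ are invariant under translations of the history by $\Z^n$.
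    If only finitely many $a_j$ are nonzero, then $(A.2)$ is a Lipschitz condition in the supremum norm for paths in the torus.

    With the sign convention of \cite{G}, we consider the Hamiltonian
    \begin{equation*}
        H(\xi, s) \coloneq \min_{v \in \R^n} \bigl( \langle s, v \rangle + L(\xi, v) \bigr),
    \end{equation*}
    which is strictly concave in $s$, and the Cauchy problem
    \begin{equation} \label{HJ}
        \partial_t \varphi(t, \xi) + H(\xi, \nabla \varphi(t, \xi)) = 0,
        \quad (t, \xi) \in [0, T) \times X,
        \qquad \varphi(T, \cdot) = \sigma.
    \end{equation}
    Let $\Lip(T, \xi)$ consist of the functions $x \colon (- \infty, T] \to \R^n$ that satisfy $x_0 = \xi$ and are Lipschitz continuous on $[0, T]$.
    Let $\Lip_k(T, \xi)$ consist of those with Lipschitz constant at most $k$ on $[0, T]$.
    The coinvariant ($ci$-) derivatives in \eqref{HJ} are defined by the expansion
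    \begin{equation*}
        \varphi(t + \delta, x_\delta) - \varphi(t, \xi)
        = \partial_t \varphi(t, \xi) \delta + \langle \nabla \varphi(t, \xi), x(\delta) - \xi(0) \rangle + o(\delta),
        \quad \delta \to 0^+,
    \end{equation*}
    required for every $x \in \Lip(T - t, \xi)$.

    We use viscosity solutions defined via compact sets \cite{Lukoyanov,G}.
    Let $D \subset C([0, T], \R^n)$ be compact and invariant under the stopping maps $x \mapsto x(\cdot \wedge t)$, and let $\tilde{H}$ be a Hamiltonian on $[0, T] \times D \times \R^n$.
    A test functional is a continuous $\psi$ on $[0, T] \times C([0, T], \R^n)$ that has continuous $ci$-derivatives for $t < T$; here the expansion of $\psi(t + \delta, z) - \psi(t, x)$ is taken along functions $z$ that equal $x$ on $[0, t]$ and are Lipschitz continuous on $[t, T]$.
    A continuous non-anticipative $\tilde{\varphi}$ on $[0, T] \times D$ is a viscosity $D$-subsolution if
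    \begin{equation*}
        \partial_t \psi(t, x) + \tilde{H}(t, x, \nabla \psi(t, x)) \geq 0
    \end{equation*}
    whenever $\psi$ is a test functional and $\tilde{\varphi} - \psi$ attains its maximum over $[0, T] \times D$ at $(t, x)$ with $t < T$.
    For a $D$-supersolution, the maximum is replaced by the minimum and the inequality is reversed.
    A $D$-solution has both properties.

    We will need the following comparison theorem \cite[Theorem 3.1]{G}.
    \emph{Suppose that the functions in $D$ have a common Lipschitz constant, $\tilde{H}$ is continuous, and
    \begin{equation*}
        |\tilde{H}(t, x, s) - \tilde{H}(t, y, s)| \leq C (1 + |s|) \max_{[0, t]} |x - y|
    \end{equation*}
    for some $C$ and all $t \in [0, T]$, $x$, $y \in D$, $s \in \R^n$.
    If a $D$-subsolution does not exceed a $D$-supersolution at $t = T$, then the same holds on $[0, T] \times D$.}

    We regard $\Lip_k(T, \xi)$ as a compact subset of $C([0, T], \R^n)$.
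    Only velocities from $B(k)$ occur in this set, so we use on it the truncated Hamiltonian
    \begin{equation*}
        H_k(\xi, s) \coloneq \min_{v \in B(k)} \bigl( \langle s, v \rangle + L(\xi, v) \bigr).
    \end{equation*}
    It coincides with $H$ for $s$ in a ball whose radius tends to infinity with $k$.

    \begin{definition} \label{def_viscosity}
        A continuous functional $\varphi \colon [0, T] \times X \to \R$ is a viscosity solution of the equation in \eqref{HJ} if there is $k_\ast$ such that, for all $k \geq k_\ast$ and $\xi \in X$, the functional $(t, x) \mapsto \varphi(t, x_t)$ is a viscosity $\Lip_k(T, \xi)$-solution with the Hamiltonian $(t, x, s) \mapsto H_k(x_t, s)$.
        A functional $u$ on $X$ is a stationary solution with constant $c$ if $u(\xi) + c (T - t)$ is a viscosity solution for every $T > 0$.
    \end{definition}

    For a bounded functional $w$ on $X$, set
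    \begin{equation} \label{S_T}
        (S_T w)(\xi)
        \coloneq \inf_{x \in \Lip(T, \xi)} \biggl( \int_0^T L(x_t, \dot{x}(t)) \, \rd t + w(x_T) \biggr),
        \qquad \varphi_T \coloneq S_T \sigma.
    \end{equation}
    Concatenation of trajectories gives $S_{T + T'} = S_T S_{T'}$.
    The operators $S_T$ are monotone and commute with the addition of constants, so they are non-expansive in $\|\cdot\|_X$.

    \begin{proposition} \label{prop_basic}
        The following statements hold.
        \begin{itemize}
            \item[\rm (i)]
            The functional $\varphi(t, \xi) \coloneq \varphi_{T - t}(\xi)$ is the unique viscosity solution of \eqref{HJ}.

            \item[\rm (ii)]
            There is a number $c$, independent of $\sigma$, such that $\varphi_T / T \to c$ uniformly on $X$ as $T \to \infty$.
        \end{itemize}
    \end{proposition}

    The proof is given in Section \ref{section_proofs}.
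    From now on, $c$ denotes this number.

\section{Main results}
\label{section_main}

    We are interested in two properties of the solution as $T \to \infty$.
    \begin{itemize}
        \item[$(C)$]
        Convergence: $\varphi_T - c T$ converges uniformly on $X$.

        \item[$(S)$]
        Asymptotic stationarity: $\|\varphi_{T + \tau} - \varphi_T - c \tau\|_X \to 0$ for every $\tau > 0$.
    \end{itemize}
    Clearly, $(C)$ implies $(S)$.
    We first examine the role of regularity, and then that of the decay of memory.

\subsection{Regularity in the past}

    Let $\mathcal{M}$ be the space of finite $\R^n$-valued Borel measures on $(- \infty, 0)$ with the total variation norm.
    Consider the following assumption.
    \begin{itemize}
        \item[$(A.4)$]
        There is a continuous mapping $\mu \colon X \times \R^n \to \mathcal{M}$ such that
        \begin{equation*}
            \frac{\rd}{\rd r} L(\xi + r \eta, v) \Big|_{r = 0}
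            = \int \langle \eta, \rd \mu(\xi, v) \rangle
        \end{equation*}
        for all $\xi \in X$, $v \in \R^n$ and all bounded $\eta \in X$ with $\eta(0) = 0$.
    \end{itemize}
    It holds, in particular, if $L$ depends only on $\xi|_{[- h, 0]}$ and is continuously Fr\'{e}chet differentiable on $C([- h, 0], \R^n) \times \R^n$.
    Differentiability in the current state $\xi(0)$ is not required.

    \begin{theorem} \label{thm_C1}
        Suppose that $(A.4)$ holds and $\sum_j j a_j < \infty$.
        Then, $\varphi_T - c T$ converges uniformly on $X$ to a bounded stationary solution with constant $c$.
        No other constant admits a bounded stationary solution.
    \end{theorem}

    Assumption $(A.4)$ cannot be dropped.
    Let $\be \coloneq (1, 0, \ldots, 0) \in \R^n$, and let $\xi^1$ denote the first coordinate of $\xi$.

    \begin{theorem} \label{thm_Lip}
        For any $h > 0$ and $\gamma > 0$, the Lagrangian
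        \begin{equation} \label{L_Lip}
            L(\xi, v)
            \coloneq 1 + \tfrac{1}{2} |v - \be|^2 + \gamma \bigl| \sin \pi \bigl( \xi^1(0) - \xi^1(- h) - h \bigr) \bigr|
        \end{equation}
        satisfies $(A.1)$ and $(A.2)$ with finitely many nonzero $a_j$, and $(S)$ fails for some $\sigma$ that is a smooth function of $\xi(0)$.
    \end{theorem}

\subsection{Decay of memory}

    By a kernel we mean a finite Borel measure $m$ on $(- \infty, 0]$ with $m(\{0\}) > 0$.
    The atom at zero only allows $L$ to depend on the current state and does not affect the criteria below.
    Let $\mathcal{L}(m)$ be the class of Lagrangians that satisfy $(A.1)$, satisfy $(A.2)$ with $a_j$ proportional to $m(I_j)$, and have the following properties.
    For every $k > 0$, there is $C_k > 0$ such that, for all $\xi$, $\zeta \in X$, all bounded $\eta \in X$, and all $v$, $w \in B(k)$,
    \begin{itemize}
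        \item[$(B.1)$]
        $|L(\xi, v) - L(\zeta, v)| + |\nabla_v L(\xi, v) - \nabla_v L(\zeta, v)| \leq C_k \int d(\xi - \zeta) \, \rd m$;

        \item[$(B.2)$]
        $\langle \nabla_v L(\xi, v) - \nabla_v L(\xi, w), v - w \rangle \geq |v - w|^2 / C_k$;

        \item[$(B.3)$]
        $L(\xi + \eta, v + w) + L(\xi - \eta, v - w) - 2 L(\xi, v) \leq C_k \bigl( |w|^2 + \int |\eta|^2 \, \rd m \bigr)$.
    \end{itemize}
    A typical example is $L = 1 + \frac{1}{2} |v - b(\xi)|^2 + V(\xi)$, which corresponds to the control system $\dot{x} = b(x_t) + u$ with running cost $1 + \frac{1}{2} |u|^2 + V(x_t)$.
    Here, $V \geq 0$ and $b$ are smooth functions of integrals $\int \Phi(\theta, \xi(0), \xi(\theta)) \, m(\rd \theta)$, where $\Phi$ is bounded, is periodic in the last two arguments, and has bounded first and second derivatives in them.

    Put
    \begin{equation*}
        \Psi(\omega) \coloneq \omega^2 + 2 \int (1 - \cos \omega \theta) \, m(\rd \theta),
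        \quad \omega \in \R.
    \end{equation*}
    We call $m$ \emph{recurrent} if
    \begin{equation} \label{recurrent}
        \int_0^1 \frac{\rd \omega}{\Psi(\omega)} = \infty.
    \end{equation}
    By the Chung--Fuchs criterion \cite{CF}, this is the recurrence of the random walk with steps $\pm \theta$, where the signs are equally likely and the law of $\theta$ is proportional to $m$.
    The proofs use only \eqref{recurrent}.

    \begin{theorem} \label{thm_kernel}
        For every kernel $m$, the following statements hold.
        \begin{itemize}
            \item[\rm (i)]
            Property $(S)$ holds for all $L \in \mathcal{L}(m)$ and all $\sigma$ if and only if $m$ is recurrent.

            \item[\rm (ii)]
            Property $(C)$ holds for all $L \in \mathcal{L}(m)$ and all $\sigma$ if and only if $\int |\theta| \, m(\rd \theta) < \infty$.
        \end{itemize}
    \end{theorem}

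    For example, let $m$ have the density $(1 + |\theta|)^{- \alpha}$ on $(- \infty, 0)$ with $\alpha > 1$.
    If $\alpha > 2$, then $(C)$ always holds.
    If $\alpha = 2$, then $(S)$ always holds, but $\varphi_T - c T$ may be unbounded.
    If $\alpha < 2$, then the increments of $\varphi_T$ may oscillate forever.

\subsection{Remarks}

    \begin{remark}
        Without memory, $(A.4)$ holds with $\mu = 0$, and Theorem \ref{thm_C1} is contained in \cite{BS,DS}.
        Those papers need only continuity in the state variable, whereas Theorem \ref{thm_Lip} shows that even Lipschitz continuity in a delayed state is insufficient.
        Since $|a| = \max_{|w| \leq 1} w a$, the Hamiltonian generated by \eqref{L_Lip} is also the Isaacs Hamiltonian of a differential game with analytic data.
        Hence, smoothness of the data does not give convergence for games with delay.
        Our positive results concern one-player problems.
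    \end{remark}

    \begin{remark}
        Two recent papers study long horizons in infinite dimensions.
        In \cite{BZ}, convergence is proved for first-order equations on the Wasserstein space by the method of \cite{BS}; these equations have no memory.
        In \cite{LLT}, ergodic values are constructed for path-dependent stochastic control with non-degenerate noise and a dissipative drift.
        Neither noise nor dissipativity is present here.
        The well-posedness results in \cite{BK,GP,G,Jiang} concern a fixed horizon.
    \end{remark}

    \begin{remark}
        Several ideas are borrowed.
        Reparametrization of minimizers is a standard tool of weak KAM theory \cite{DS}, and so is the use of non-expansiveness to pass from a subsequence to the full limit.
        The first moment condition is an analogue of summable variation in ergodic optimization \cite{Bousch}.
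        Pairs of opposite slow deformations were used by Pfister \cite{Pfister} to prove a form of the Mermin--Wagner theorem \cite{MW}, and recurrence appears as a sufficient condition for the absence of symmetry breaking in \cite{BPK,ISV}.
        In our setting, the symmetry is translation in time.
        The link between transience and flows of finite energy is due to Lyons \cite{Lyons}.
    \end{remark}

    \begin{remark}
        Property $(S)$ has a direct meaning in control.
        Suppose that one solves the problem with horizon $T$, applies the optimal control for time $\tau < T$, and repeats.
        The cost of the $i$-th step equals $\varphi_T(x_{i \tau}) - \varphi_{T - \tau}(x_{(i + 1) \tau})$.
        Summing over $i$, we see that the long-run average cost is at most $c + \|\varphi_T - \varphi_{T - \tau} - c \tau\|_X / \tau$.
        Thus, $(S)$ makes receding horizon control asymptotically optimal, without any special choice of the terminal cost.
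        Note also that, by non-expansiveness, $(S)$ and $(C)$ extend to all uniform limits of functionals $\sigma$ satisfying $(A.3)$.
    \end{remark}

\section{Optimal trajectories}
\label{section_estimates}

    Below, $C$ denotes constants that depend only on the data and may change from line to line.
    Put $A_j \coloneq \sum_{i \geq j} a_i$, and note that $d_j \leq \sqrt{n}$.
    By $(A.2)$, we have $L(\zeta, v) \leq (1 + \sqrt{n} A_0) L(\xi, v)$ for all $\xi$ and $\zeta$.
    Therefore, uniformly in $\xi$, the function $L(\xi, \cdot)$ is superlinear, bounded on balls, and, being convex, Lipschitz continuous on balls.
    In particular, $L$ and $H$ are continuous.
    Pointwise convergence of differentiable convex functions implies locally uniform convergence of their gradients, so $\nabla_v L$ and $\nabla_s H$ are continuous as well.
    They are related by
    \begin{equation} \label{Legendre}
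        v = \nabla_s H \bigl( \xi, - \nabla_v L(\xi, v) \bigr).
    \end{equation}
    Let $J(x)$ denote the expression minimized in \eqref{S_T} for $w = \sigma$.

    \begin{lemma} \label{lemma_speed}
        There is $k_0 > 0$ such that, for all $T > 0$ and $\xi \in X$, the infimum defining $\varphi_T(\xi)$ is attained in $\Lip_{k_0}(T, \xi)$.
    \end{lemma}
    \begin{proof}
        For every $k$, the functional $J$ has a minimizer $x$ over $\Lip_k(T, \xi)$, by compactness and convexity in the velocity.
        It suffices to find $k_0$ such that $x \in \Lip_{k_0}(T, \xi)$ whenever $k \geq k_0$.
        Let $k \geq \sqrt{n}$.
        Put $\ell(t) \coloneq L(x_t, \dot{x}(t))$ on $[0, T]$ and $\ell \coloneq 0$ elsewhere.

        \smallskip

        \textit{Step 1.}
        Choose integers $N \geq P \geq 2$ with $\sqrt{n} (3 A_P + 2 A_0 P / N) \leq 1 / 2$, and let $M \coloneq \sup_a \int_a^{a + N} \ell \, \rd t$.
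        We bound $M$ independently of $k$, $T$, and $\xi$.

        Fix $a \in [0, T]$.
        By averaging, there is $b \in [a + N, a + 2 N]$ with $\int_b^{b + P} \ell \, \rd t \leq 2 P M / N$.
        If $b \geq T$, let $y \coloneq x(\cdot \wedge a)$.
        Otherwise, choose $q \in \Z^n$ with $|x(b) + q - x(a)| \leq \sqrt{n}$, and let $y$ be equal to $x$ up to time $a$, affine on $[a, b]$, and equal to $x + q$ on $[b, T]$.
        For $t > b$, the quantity $d_j(x_t, y_t)$ vanishes unless $\max\{b, a + j\} < t < b + j + 1$.
        This interval lies in $[b, b + P]$ if $j < P$, and its length never exceeds $3 N$.
        Hence, $J(x) \leq J(y)$ and $(A.2)$ give
        \begin{equation*}
            \int_a^{a + N} \ell \, \rd t
            \leq 2 N \|L\|_{X \times B(\sqrt{n})} + 2 \|\sigma\|_X
            + \sqrt{n} \Bigl( \frac{2 A_0 P}{N} + 3 A_P \Bigr) M.
        \end{equation*}
        The last term is at most $M / 2$.
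        So, $M \leq M_0$ for a constant $M_0$.

        \smallskip

        \textit{Step 2.}
        Choose $k_1$ such that $L(\zeta, v) \geq 2 M_0$ for $|v| > k_1$, and let $k \geq k_0 \geq k_1 + 1 + \sqrt{n}$.
        Constants in this step do not depend on $k_0$ and $k$.
        Fix $a \in [0, T)$, and let $E_1$ and $E_2$ be the subsets of $[a, a + 1] \cap [0, T]$ on which $|\dot{x}| > k_0$ and $|\dot{x}| \leq k_1$ respectively.
        If $a + 1 \leq T$, then the measure $|E_2|$ is at least $1 / 2$ by Step 1.
        Define $z$ on $(- \infty, T]$ by $z = 0$ up to time $a$ and
        \begin{equation*}
            \dot{z} = - \mathbf{1}_{E_1} \dot{x} + \frac{\mathbf{1}_{E_2}}{|E_2|} \int_{E_1} \dot{x} \, \rd t,
        \end{equation*}
        omitting the second term if $a + 1 > T$.
        Then, $z$ vanishes outside $[a, a + 1]$, and $|z| \leq 2 w$ with $w \coloneq \int_{E_1} |\dot{x}| \, \rd t$.
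        For small $r > 0$, we have $x + r z \in \Lip_k(T, \xi)$.

        Let $\Lambda(k_0)$ be the infimum of $(L(\zeta, v) - L(\zeta, 0)) / |v|$ over $\zeta \in X$ and $|v| \geq k_0$.
        Using convexity on $E_1$ and Lipschitz continuity on $E_2$, we obtain
        \begin{equation*}
            \int_0^T \bigl( L(x_t, \dot{x} + r \dot{z}) - \ell \bigr) \, \rd t
            \leq r w (C - \Lambda(k_0)),
            \qquad L(x_t, \dot{x} + r \dot{z}) \leq C \ell.
        \end{equation*}
        Further, $d_j(x_t, x_t + r z_t)$ is at most $2 r w$ and vanishes unless $t \in [a + j, a + j + 2]$.
        By $(A.2)$ and Step 1, replacing $x_t$ by $x_t + r z_t$ changes the integral by at most $C r w A_0 M_0$.
        The terminal cost changes by at most $2 \lambda r w$.
        Thus,
        \begin{equation*}
            0 \leq J(x + r z) - J(x) \leq r w (C - \Lambda(k_0)).
        \end{equation*}
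        Since $\Lambda(k_0) \to \infty$, a sufficiently large $k_0$ forces $w = 0$ for every $a$.
    \end{proof}

    We fix $k_0$ and call the minimizers from $\Lip_{k_0}(T, \xi)$ optimal.
    The semigroup property and Lemma \ref{lemma_speed} give
    \begin{equation} \label{DPP}
        \varphi_{T + N}(\xi)
        = \min_{x \in \Lip_{k_0}(N, \xi)} \biggl( \int_0^N L(x_t, \dot{x}(t)) \, \rd t + \varphi_T(x_N) \biggr),
        \quad T, N \geq 0.
    \end{equation}
    Let $K \subset X$ be the set of histories that are $k_0$-Lipschitz on $(- \infty, 0]$.
    It is compact modulo $\Z^n$, and optimal trajectories that start in $K$ stay in $K$.

    \begin{lemma} \label{lemma_history}
        For all $T \geq 0$ and $\xi$, $\zeta \in X$,
        \begin{equation} \label{history}
            |\varphi_T(\xi) - \varphi_T(\zeta)|
            \leq C \max_{i < N_0} d_i(\xi, \zeta)
            + C \sum_{i \geq 0} (a_i + \ldots + a_{i + \lceil T \rceil}) \, d_i(\xi, \zeta).
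        \end{equation}
    \end{lemma}
    \begin{proof}
        Write $d_i \coloneq d_i(\xi, \zeta)$ for $i \geq 0$, $d_{- 1} \coloneq d_0$, and $d_i \coloneq 0$ for $i < - 1$.
        By periodicity, we may assume that $|\zeta(0) - \xi(0)| \leq d_0$.
        Let $x$ be optimal for $\varphi_T(\xi)$, and define $y \in \Lip(T, \zeta)$ by $y(t) \coloneq x(t) + (1 - t)^+ (\zeta(0) - \xi(0))$ for $t \in [0, T]$.
        The change of velocity costs at most $C d_0$, and the terminal cost changes by at most $\lambda \max_{i < N_0} d_i$.
        For $t \in [l, l + 1]$ with an integer $l \geq 0$, we have $d_j(x_t, y_t) \leq d_{j - l} + d_{j - l - 1}$.
        Applying $(A.2)$ and summing over $0 \leq l < \lceil T \rceil$, we bound $J(y) - J(x)$ by the right-hand side of \eqref{history}.
        It remains to exchange $\xi$ and $\zeta$.
    \end{proof}

    Put $W(T) \coloneq 1 + A_0 + \ldots + A_{\lceil T \rceil}$.
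    Then, $W(T) = o(T)$, and $W$ is bounded if $\sum_j j a_j < \infty$.
    Estimate \eqref{history} yields
    \begin{equation} \label{osc}
        \sup_X \varphi_T - \inf_X \varphi_T \leq C W(T)
    \end{equation}
    and, for integers $N \geq N_0$,
    \begin{equation} \label{remote}
        |\varphi_T(\xi) - \varphi_T(\zeta)| \leq C (A_N + \ldots + A_{N + \lceil T \rceil})
        \quad \text{if } \xi = \zeta \text{ on } [- N, 0].
    \end{equation}

    \begin{lemma} \label{lemma_regular}
        Suppose that $(A.4)$ holds or $L \in \mathcal{L}(m)$.
        Then, there is a modulus of continuity $\Omega$ such that, for all $T > N_0$ and $\xi \in K$, the velocity of every optimal trajectory has modulus $\Omega$ on $(0, T - N_0)$.
        If $L \in \mathcal{L}(m)$, one can take $\Omega(r) = C r$.
    \end{lemma}
    \begin{proof}
        Let $x$ be optimal, and put $p(t) \coloneq \nabla_v L(x_t, \dot{x}(t))$.
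        Let $z$ be a Lipschitz function supported in $[0, T - N_0]$.
        Adding $r z$ to $x$ does not change the terminal cost.
        Dividing $J(x + r z) - J(x) \geq 0$ by $|r|$ and letting $r \to 0^\pm$, we get by Fatou's lemma
        \begin{equation} \label{EL}
            \biggl| \int_0^T \langle p, \dot{z} \rangle \, \rd t \biggr| \leq \int_0^T G \, \rd t,
        \end{equation}
        where
        \begin{equation*}
            G(t) \coloneq \limsup_{r \to 0} |r|^{- 1} \bigl| L(x_t + r z_t, \dot{x} + r \dot{z}) - L(x_t, \dot{x} + r \dot{z}) \bigr|.
        \end{equation*}
        Let $t_1 < t_2$ be Lebesgue points of $p$ in $(0, T - N_0)$ with $t_2 - t_1 \leq 1$.
        We take $z$ equal to a unit vector on $[t_1, t_2]$, affine on two short adjacent intervals, and zero elsewhere.
        Then, we shrink these two intervals.

        If $L \in \mathcal{L}(m)$, then $G(t) \leq C \int |z_t| \, \rd m$ by $(B.1)$.
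        So, the right-hand side of \eqref{EL} is at most $C \int |z| \, \rd t$, and $|p(t_2) - p(t_1)| \leq C (t_2 - t_1)$.
        Since $t \mapsto x_t$ is $k_0$-Lipschitz in the supremum norm, $(B.1)$ and $(B.2)$ show that $\dot{x}$ is Lipschitz continuous with a uniform constant.

        Now, let $(A.4)$ hold, and put $\mu_t \coloneq \mu(x_t, \dot{x}(t))$.
        The mapping $\mu$ is periodic, so the set $\mu(K \times B(k_0))$ is compact in $\mathcal{M}$.
        Split $z_t$ into the constant $z(t)$, to which we apply $(A.2)$, and $z_t - z(t)$, to which we apply $(A.4)$.
        This gives
        \begin{equation} \label{G_bound}
            G(t) \leq C |z(t)| + \int |z(t + \theta)| \, |\mu_t|(\rd \theta).
        \end{equation}
        Fix $N \in \mathbb{N}$ and $\varepsilon > 0$, and choose a finite $\varepsilon$-net $\{\nu_i\}$ of $\mu(K \times B(k_0))$.
        The integral in \eqref{G_bound} is at most $\varepsilon + \sum_i \int |z(t + \theta)| \, |\nu_i|(\rd \theta)$.
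        We use this for $t \in [t_1 - 1, t_1 + N + 2]$.
        For smaller $t$, we have $G(t) = 0$.
        For larger $t$, we use the bound $G(t) \leq C \sum_j a_j \max_{I_j} |z_t|$, which follows from $(A.2)$.
        Only the indices $j \geq N$ contribute to it, each on a time interval of length at most $4$.
        As a result,
        \begin{equation*}
            |p(t_2) - p(t_1)| \leq C A_N + (N + 3) \varepsilon + C_\varepsilon (t_2 - t_1),
        \end{equation*}
        where $C_\varepsilon$ does not depend on $T$ and $x$.
        Choosing first $N$ and then $\varepsilon$, we obtain a common modulus of continuity for $p$.
        By \eqref{Legendre} and uniform continuity of $\nabla_s H$ on the product of $K$ with a ball, the same is true for $\dot{x}$.
    \end{proof}

\section{Time changes}
\label{section_time}

    In this section, we estimate the second differences of $\varphi_T$ in $T$ by means of time changes, and then determine when the energy of a time change can be made small.

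    Let $\tau > 0$.
    We call a Lipschitz function $f \colon \R \to [0, 1]$ \emph{$\tau$-admissible} if
    \begin{equation*}
        f = 0 \text{ on } (- \infty, - R] \text{ for some } R,
        \quad f = 1 \text{ on } [- N_0 - \tau, \infty),
        \quad \tau |f'| \leq 1 / 2.
    \end{equation*}
    Let $f^\ast(t)$ be the essential supremum of $|f'|$ over $[t - 2 \tau, t + 2 \tau]$.
    Given $T \geq R$, put
    \begin{equation*}
        \beta(t) \coloneq \tau f(t - T),
        \quad \beta^\ast(t) \coloneq \tau f^\ast(t - T),
        \quad \Delta(t, \theta) \coloneq \beta(t) - \beta(t + \theta).
    \end{equation*}

    \begin{proposition} \label{prop_time}
        Under the assumptions of Lemma \ref{lemma_regular}, let $f$ be $\tau$-admissible, $T \geq R$, $\xi \in K$, and let $x$ be optimal for $\varphi_T(\xi)$.
        Then, there are $\eta_t^\pm \in X$, $t \in [0, T]$, such that
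        \begin{equation} \label{second_difference}
            \varphi_{T + \tau}(\xi) + \varphi_{T - \tau}(\xi) - 2 \varphi_T(\xi)
            \leq \int_{T - R}^T U(t) \, \rd t,
        \end{equation}
        where
        \begin{equation*}
            U(t) \coloneq \sum_\pm (1 \pm \dot{\beta}(t)) \, L \biggl( x_t + \eta_t^\pm, \frac{\dot{x}(t)}{1 \pm \dot{\beta}(t)} \biggr)
            - 2 L(x_t, \dot{x}(t)).
        \end{equation*}
        Moreover, with $\Delta = \Delta(t, \theta)$,
        \begin{align}
            |\eta_t^\pm(\theta)| & \leq 2 k_0 |\Delta| && \text{for all } \theta \leq 0, \label{eta_1} \\
            |\eta_t^+(\theta) + \eta_t^-(\theta)| & \leq |\Delta| \bigl( 4 k_0 \beta^\ast(t + \theta) + \Omega(2 |\Delta|) \bigr) && \text{if } t + \theta \geq \tau. \label{eta_2}
        \end{align}
    \end{proposition}
    \begin{proof}
        The maps $\Theta_\pm(t) \coloneq t \pm \beta(t)$ are increasing and bi-Lipschitz.
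        They are the identity for $t \leq T - R$ and translations by $\pm \tau$ for $t \geq T - N_0 - \tau$.
        Hence, $y^\pm \coloneq x \circ \Theta_\pm^{- 1}$ belongs to $\Lip(T \pm \tau, \xi)$, and $\sigma(y^\pm_{T \pm \tau}) = \sigma(x_T)$.
        Put $\eta_t^\pm \coloneq y^\pm_{\Theta_\pm(t)} - x_t$, which vanishes for $t \leq T - R$.
        Using $y^\pm$ as competitors and changing the variable of integration, we obtain \eqref{second_difference}.

        Fix $t$ and $\theta$, and write $r \coloneq t + \theta$.
        We have $\eta_t^\pm(\theta) = x(r_\pm) - x(r)$, where $\Theta_\pm(r_\pm) = \Theta_\pm(t) + \theta$, that is,
        \begin{equation*}
            r_\pm - r = \pm \Delta \mp \bigl( \beta(r_\pm) - \beta(r) \bigr).
        \end{equation*}
        Since $|\dot{\beta}| \leq 1 / 2$, it follows that $|r_\pm - r| \leq 2 |\Delta| \leq 2 \tau$.
        This proves \eqref{eta_1}.
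        Substituting back, we get $|r_\pm - (r \pm \Delta)| \leq 2 |\Delta| \beta^\ast(r)$.
        Here, $r \pm \Delta \leq t$ because $|\Delta| \leq |\theta| / 2$.
        Therefore,
        \begin{equation*}
            |\eta_t^+(\theta) + \eta_t^-(\theta)|
            \leq 4 k_0 |\Delta| \beta^\ast(r) + |x(r + \Delta) + x(r - \Delta) - 2 x(r)|.
        \end{equation*}
        If $\Delta \neq 0$, then $r < T - N_0 - \tau$.
        If also $r \geq \tau$, then $[r - |\Delta|, r + |\Delta|] \subset [0, T - N_0]$, and Lemma \ref{lemma_regular} bounds the last term by $|\Delta| \Omega(2 |\Delta|)$.
    \end{proof}

    Given a kernel $m$, define the energy of a complex-valued function $f \in H^1(- \infty, 0)$ by
    \begin{equation*}
        \mathcal{E}(f)
        \coloneq \int_{- \infty}^0 \biggl( |f'(t)|^2 + \int |f(t) - f(t + \theta)|^2 \, m(\rd \theta) \biggr) \rd t.
    \end{equation*}
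    Since $m$ is finite, $\mathcal{E}$ is continuous on $H^1(- \infty, 0)$.

    \begin{proposition} \label{prop_energy}
        The following statements hold.
        \begin{itemize}
            \item[\rm (i)]
            If $m$ is recurrent, then, for all $\tau > 0$ and $\varepsilon > 0$, there is a $\tau$-admissible $f$ with $\mathcal{E}(f) + \int_\R (f^\ast)^2 \, \rd t \leq \varepsilon$.

            \item[\rm (ii)]
            If $m$ is not recurrent, then $|f(0)|^2 \leq C \mathcal{E}(f)$ for all $f \in H^1(- \infty, 0)$.
        \end{itemize}
    \end{proposition}

    For (ii), we use Rosenblum's extension \cite{Rosenblum} of Carleson's corona theorem \cite{Carleson}.
    \emph{If $\Phi = (\Phi_i)$ is a bounded holomorphic $\ell^2$-valued function in the unit disc and $\inf \|\Phi\| > 0$, then there is a bounded holomorphic $\ell^2$-valued function $\Gamma$ with $\sum_i \Phi_i \Gamma_i \equiv 1$.}
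    By a conformal change of variable, the same holds in a half-plane.

    \begin{proof}[Proof of Proposition \ref{prop_energy}]
        (i)
        For $\delta > 0$, put
        \begin{equation*}
            g(t) \coloneq \frac{1}{Z_\delta} \int_\R \frac{e^{i \omega t}}{\Psi(\omega) + \delta} \, \rd \omega,
            \quad Z_\delta \coloneq \int_\R \frac{\rd \omega}{\Psi(\omega) + \delta}.
        \end{equation*}
        Then, $g \in H^1(\R)$ is real and $g(0) = 1$.
        Extending the integral in $\mathcal{E}$ to the whole line and using Plancherel's theorem, we obtain
        \begin{equation*}
            \mathcal{E}(g)
            \leq \frac{2 \pi}{Z_\delta^2} \int_\R \frac{\Psi}{(\Psi + \delta)^2} \, \rd \omega
            \leq \frac{2 \pi}{Z_\delta}.
        \end{equation*}
        By \eqref{recurrent}, $Z_\delta \to \infty$ as $\delta \to 0$.
        After approximation in $H^1$, we thus have a smooth compactly supported real $g$ with $g(0) = 1$ and $\mathcal{E}(g)$ as small as we wish.

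        Since $|g(t) - 1|^2 \leq |t| \mathcal{E}(g)$ for $t \leq 0$, we may assume that $g \geq 1 / 2$ on $[- N_0 - \tau - 1, 0]$.
        Let $g_1 \coloneq \min\{2 g^+, 1\}$ on $(- \infty, 0]$ and $g_1 \coloneq 1$ on $(0, \infty)$, and put $f(t) \coloneq \int_{t - 1}^t g_1(r) \, \rd r$.
        By convexity, $\mathcal{E}(f) \leq \mathcal{E}(g_1) \leq 4 \mathcal{E}(g)$.
        Also, $|f'(t)|^2 \leq \int_{t - 1}^t |g_1'|^2 \, \rd r$, and therefore
        \begin{equation*}
            |f'|^2 \leq 4 \mathcal{E}(g),
            \quad \int_\R (f^\ast)^2 \, \rd t \leq 4 (4 \tau + 1) \mathcal{E}(g).
        \end{equation*}
        So, $f$ has the required properties if $\mathcal{E}(g)$ is small enough.

        \smallskip

        (ii)
        We split the argument into three steps.

        \smallskip

        \textit{Step 1.}
        Let $\mathcal{H} \coloneq \mathbb{C} \oplus L^2(m)$, with the bilinear form $[(a_0, a), (b_0, b)] \coloneq a_0 b_0 + \int a b \, \rd m$.
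        For $\operatorname{Re} z \geq 0$, define
        \begin{equation*}
            F(z) \coloneq \bigl( z, \ \theta \mapsto 1 - e^{z \theta} \bigr) \in \mathcal{H}.
        \end{equation*}
        This function is continuous, holomorphic for $\operatorname{Re} z > 0$, and satisfies $\|F(z)\| \leq C |1 + z|$ and $\|F(i \omega)\|^2 = \Psi(\omega)$.
        For $z = \varepsilon + i \omega_0$ with $\varepsilon > 0$, let $P_z(\omega) \coloneq \pi^{- 1} \varepsilon / (\varepsilon^2 + (\omega - \omega_0)^2)$ be the Poisson kernel.
        Since $\omega^2 \leq \Psi(\omega) \leq \omega^2 + C$, there is a zero-free holomorphic (outer) function $O$ with
        \begin{equation*}
            \log |O(z)| = \int_\R P_z(\omega) \log \|F(i \omega)\| \, \rd \omega.
        \end{equation*}
        Jensen's inequality gives $|O(z)|^{- 2} \leq \int_\R P_z \Psi^{- 1} \, \rd \omega$.
        As $m$ is not recurrent, $\Psi^{- 1} \in L^1(\R)$.
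        Integrating in $\omega_0$, we conclude that $1 / O$ belongs to the Hardy space $H^2$ of the right half-plane.

        \smallskip

        \textit{Step 2.}
        We claim that
        \begin{equation} \label{corona_condition}
            \|F(z)\| \leq |O(z)| \leq C \|F(z)\|,
            \quad \operatorname{Re} z > 0.
        \end{equation}
        The function $F(z) / (1 + z)$ is bounded and holomorphic, so the logarithm of its norm does not exceed the Poisson integral of its boundary values.
        Since $\log |1 + z|$ equals the Poisson integral of its own boundary values, the first inequality follows.

        For the second one, put $y \coloneq |\omega - \omega_0| / \varepsilon$.
        We have $|\omega| \leq (1 + y) |z|$.
        For $\theta \leq 0$,
        \begin{equation*}
            |e^{z \theta} - e^{i \omega_0 \theta}| = 1 - e^{\varepsilon \theta} \leq |1 - e^{z \theta}|
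        \end{equation*}
        and
        \begin{equation*}
            |e^{i \omega_0 \theta} - e^{i \omega \theta}|
            \leq (2 + y) \min\{1, \varepsilon |\theta|\}
            \leq 2 (2 + y) (1 - e^{\varepsilon \theta}).
        \end{equation*}
        Hence, $|1 - e^{i \omega \theta}| \leq (6 + 2 y) |1 - e^{z \theta}|$, and so $\|F(i \omega)\| \leq 6 (1 + y) \|F(z)\|$.
        Take logarithms and integrate against $P_z$.
        The integral of $\log (1 + y)$ is a finite constant independent of $z$, which proves \eqref{corona_condition}.

        \smallskip

        \textit{Step 3.}
        Expand $F / O$ in a real orthonormal basis of $\mathcal{H}$.
        By \eqref{corona_condition} and the corona theorem, there is a bounded holomorphic $\mathcal{H}$-valued $\Gamma$ with $[F, \Gamma / O] \equiv 1$.
        By Step 1, $\Gamma / O$ belongs to the $\mathcal{H}$-valued Hardy space $H^2$.
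        The Paley--Wiener theorem provides $Y \in L^2((- \infty, 0), \mathcal{H})$ such that
        \begin{equation*}
            \frac{\Gamma(z)}{O(z)} = \int_{- \infty}^0 e^{z t} Y(t) \, \rd t,
            \quad \operatorname{Re} z > 0.
        \end{equation*}
        For $f \in H^1(- \infty, 0)$, put $\mathcal{D} f(t) \coloneq (f'(t), \ \theta \mapsto f(t) - f(t + \theta))$, so that $\|\mathcal{D} f\|_{L^2}^2 = \mathcal{E}(f)$.
        If $f(t) = e^{z t}$ with $\operatorname{Re} z > 0$, then $\mathcal{D} f(t) = e^{z t} F(z)$, and therefore
        \begin{equation} \label{flow}
            \int_{- \infty}^0 [\mathcal{D} f(t), Y(t)] \, \rd t = f(0).
        \end{equation}
        These exponentials span a dense subspace of $H^1(- \infty, 0)$.
        Indeed, they do so in $L^2(- \infty, 0)$, and they are eigenvectors of the isomorphism $f \mapsto f + f'$ from $H^1$ onto $L^2$.
        Both sides of \eqref{flow} are continuous on $H^1$, so \eqref{flow} holds for all $f$.
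        The Cauchy--Schwarz inequality gives $|f(0)|^2 \leq \|Y\|_{L^2}^2 \mathcal{E}(f)$.
    \end{proof}

\section{Proofs}
\label{section_proofs}

    We now prove the statements of Sections \ref{section_HJ} and \ref{section_main}.

    \begin{proof}[Proof of Proposition \ref{prop_basic}]
        (i)
        By \eqref{history}, the functionals $\varphi_T$ are equicontinuous on $X$ for bounded $T$.
        Together with \eqref{DPP}, this shows that $\varphi$ is continuous.
        Moreover, for all $(t, \zeta)$,
        \begin{equation} \label{DP}
            \varphi(t, \zeta) \leq \int_0^\delta L(z_r, \dot{z}(r)) \, \rd r + \varphi(t + \delta, z_\delta),
            \quad z \in \Lip(T - t, \zeta), \ \delta \in [0, T - t],
        \end{equation}
        with equality for all $\delta$ along some $z \in \Lip_{k_0}(T - t, \zeta)$.
        The viscosity property follows from these facts alone, as we now show.

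        Let $k \geq k_0$ and $D \coloneq \Lip_k(T, \xi)$, and let $\psi$ be a test functional.
        Suppose that $\varphi - \psi$ has a maximum over $[0, T] \times D$ at $(t, x)$ with $t < T$.
        Continue $x$ after time $t$ with a constant velocity $v \in B(k)$.
        From \eqref{DP}, we get $\partial_t \psi + \langle \nabla \psi, v \rangle + L(x_t, v) \geq 0$ at $(t, x)$.
        Thus, $\partial_t \psi + H_k(x_t, \nabla \psi) \geq 0$.
        At a point of minimum, continue $x$ by a function $z$ that gives equality in \eqref{DP} for $\zeta = x_t$.
        Since $z_r \to x_t$ as $r \to 0$, we get
        \begin{align*}
            0 & \geq \int_0^\delta \bigl( \partial_t \psi(t, x) + \langle \nabla \psi(t, x), \dot{z}(r) \rangle + L(x_t, \dot{z}(r)) \bigr) \, \rd r - o(\delta) \\
            & \geq \delta \bigl( \partial_t \psi(t, x) + H_k(x_t, \nabla \psi(t, x)) \bigr) - o(\delta).
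        \end{align*}
        So, $\varphi$ is a viscosity solution.

        By $(A.2)$, the Hamiltonian $H_k(x_t, s)$ satisfies the assumptions of the comparison theorem from Section \ref{section_HJ}.
        Hence, two solutions of \eqref{HJ} agree at all points $(t, x_t)$ with $x \in \Lip(T, \xi)$ and $\xi \in X$.
        These points are dense in $[0, T] \times X$, which proves uniqueness.

        (ii)
        Put $\overline{b}(T) \coloneq \sup_X (\varphi_T - \sigma)$ and $\underline{b}(T) \coloneq \inf_X (\varphi_T - \sigma)$.
        These functions are locally bounded.
        By the properties of $S_T$, the first is subadditive and the second is superadditive.
        By \eqref{osc}, $\overline{b}(T) - \underline{b}(T) \leq C W(T) = o(T)$.
        Hence, $\overline{b}(T) / T$ and $\underline{b}(T) / T$ have a common limit $c$, and $\underline{b}(T) \leq c T \leq \overline{b}(T)$.
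        By non-expansiveness, $c$ does not depend on $\sigma$.
    \end{proof}

    Put $u_T \coloneq \varphi_T - c T$.
    The last proof and non-expansiveness also give
    \begin{equation} \label{sublinear}
        \|u_{T + \tau} - u_T\|_X \leq \|u_\tau - \sigma\|_X \leq C W(\tau),
        \quad T, \tau \geq 0.
    \end{equation}

    \begin{lemma} \label{lemma_concave}
        Suppose that, for every $\tau > 0$,
        \begin{equation} \label{concave}
            \limsup_{T \to \infty} \, \sup_K \bigl( \varphi_{T + \tau} + \varphi_{T - \tau} - 2 \varphi_T \bigr) \leq 0.
        \end{equation}
        Then, $(S)$ holds.
        If, in addition, $\sum_j j a_j < \infty$, then $(C)$ holds.
    \end{lemma}
    \begin{proof}
        Fix $\tau > 0$ and $Q \in \mathbb{N}$, and put $b_i \coloneq u_{T + (i + 1) \tau} - u_{T + i \tau}$ for $|i| \leq Q$.
        By \eqref{concave}, $b_i \leq b_{i - 1} + o(1)$ uniformly on $K$ as $T \to \infty$.
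        Therefore,
        \begin{equation*}
            \sum_{i = 0}^{Q - 1} b_i - o(1) \leq Q b_0 \leq \sum_{i = 1 - Q}^0 b_i + o(1)
            \quad \text{on } K.
        \end{equation*}
        Both sums telescope and are at most $C W(Q \tau)$ in absolute value by \eqref{sublinear}.
        Letting $T \to \infty$ and then $Q \to \infty$, we obtain
        \begin{equation} \label{S_on_K}
            \lim_{T \to \infty} \|u_{T + \tau} - u_T\|_K = 0.
        \end{equation}

        Next, consider $x \in \Lip_{k_0}(N, \xi)$.
        If $\xi \in K$, then $x_N \in K$.
        For any $\xi$, the history $x_N$ coincides on $[- N, 0]$ with an element of $K$.
        Hence, for $T' \geq T$, relations \eqref{DPP} and \eqref{remote} give
        \begin{align}
            \|u_{T + N} - u_{T' + N}\|_K & \leq \|u_T - u_{T'}\|_K, \label{contraction_K} \\
            \|u_{T + N} - u_{T' + N}\|_X & \leq \|u_T - u_{T'}\|_K + C (A_N + \ldots + A_{N + \lceil T' \rceil}), \label{contraction_X}
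        \end{align}
        the first for real $N \geq 0$ and the second for integers $N \geq N_0$.
        Take $T' = T + \tau$ in \eqref{contraction_X}, and let $N \to \infty$ and then $T \to \infty$.
        Since $\|u_{T + \tau} - u_T\|_X$ is non-increasing in $T$, we deduce $(S)$ from \eqref{S_on_K}.

        Let $\sum_j j a_j < \infty$, that is, $\sum_j A_j < \infty$.
        By \eqref{sublinear} and \eqref{history}, the family $\{u_T\}$ is uniformly bounded and equicontinuous.
        So, $u_{T_i} \to u$ uniformly on $K$ for some $T_i \to \infty$.
        By \eqref{S_on_K}, also $u_{T_i + N} \to u$ on $K$ for every $N \geq 0$.
        Taking $T = T_i$ and $T' = T_l$ in \eqref{contraction_K} and letting $l \to \infty$, we get $\|u_{T_i + N} - u\|_K \leq \|u_{T_i} - u\|_K$ for all $N \geq 0$.
        Thus, $u_T \to u$ uniformly on $K$.
        The last term in \eqref{contraction_X} now tends to zero as $N \to \infty$ uniformly in $T'$.
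        Hence, $u_T$ satisfies the Cauchy criterion in $\|\cdot\|_X$.
    \end{proof}

    \begin{proof}[Proof of Theorem \ref{thm_C1}]
        We verify \eqref{concave}.
        Fix $\tau > 0$ and $N \in \mathbb{N}$.
        For large $R$, let $f$ be the $\tau$-admissible function that is affine on $[- R, - N_0 - \tau]$, and put $\delta \coloneq \tau / (R - N_0 - \tau)$.
        Then, $|\dot{\beta}| \leq \delta$, $\beta^\ast \leq \delta$, and $|\Delta(t, \theta)| \leq \delta |\theta|$.
        We apply Proposition \ref{prop_time} with $T \geq 2 R$.
        The terms $o(\delta)$ below refer to $R \to \infty$ and are uniform in $T$, $\xi \in K$, and $t \in [T - R, T]$.

        Let $\chi \colon (- \infty, 0] \to [0, 1]$ be continuous, equal to $1$ on $[- N, 0]$, and equal to $0$ on $(- \infty, - N - 1]$.
        By $(A.2)$ and \eqref{eta_1}, replacing $\eta_t^\pm$ by $\chi \eta_t^\pm$ changes $U(t)$ by at most $C \delta \sum_{j \geq N} (j + 1) a_j$.
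        The functions $\chi \eta_t^\pm$ vanish at $\theta = 0$ and are bounded by $2 k_0 (N + 1) \delta$.
        The mappings $\mu$ and $\nabla_v L$ are continuous and periodic, and $K \times B(k_0)$ is compact modulo $\Z^n$.
        Therefore, the first-order expansion of $L$ at $(x_t, \dot{x}(t))$ has a uniform remainder:
        \begin{align*}
            (1 \pm \dot{\beta}) \, L \biggl( x_t + \chi \eta_t^\pm, \frac{\dot{x}}{1 \pm \dot{\beta}} \biggr)
            & = L(x_t, \dot{x}) \pm \dot{\beta} \bigl( L(x_t, \dot{x}) - \langle \nabla_v L(x_t, \dot{x}), \dot{x} \rangle \bigr) \\
            & \quad + \int \langle \chi \eta_t^\pm, \rd \mu(x_t, \dot{x}) \rangle + o(\delta).
        \end{align*}
        When the two expansions are added, the terms with $\pm \dot{\beta}$ cancel.
        For $\theta \in [- N - 1, 0]$ and large $R$, we have $t + \theta \geq \tau$.
        So, $\chi (\eta_t^+ + \eta_t^-) = o(\delta)$ in the supremum norm by \eqref{eta_2}.
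        Consequently,
        \begin{equation*}
            \int_{T - R}^T U(t) \, \rd t
            \leq C R \delta \sum_{j \geq N} (j + 1) a_j + R \, o(\delta).
        \end{equation*}
        Since $R \delta \to \tau$, letting $R \to \infty$ and then $N \to \infty$ proves \eqref{concave}.
        By Lemma \ref{lemma_concave}, $u_T$ converges uniformly to a bounded continuous functional $u$.

        Passing to the limit in the semigroup identity and in \eqref{DPP}, we get $S_\tau u = u + c \tau$, where the infimum may be restricted to $\Lip_{k_0}(\tau, \xi)$ and is therefore attained.
        So, $u(\xi) + c (T - t)$ satisfies \eqref{DP}, including the equality statement, and is a viscosity solution.
        Finally, let $u'$ be a bounded stationary solution with constant $c'$.
        The comparison theorem gives $\|\varphi_T - u' - c' T\|_X \leq \|\sigma - u'\|_X$ for all $T$, and hence $c' = c$.
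    \end{proof}

    Two of the counterexamples rest on the same observation.
    Let $\xi_\ast(\theta) \coloneq \theta \be$, and let
    \begin{equation} \label{L_V}
        L(\xi, v) = 1 + \tfrac{1}{2} |v - \be|^2 + V(\xi)
    \end{equation}
    satisfy $(A.2)$, where $V \geq 0$ vanishes along the trajectory $t \mapsto t \be$.
    For $x \in \Lip(T, \xi_\ast)$, put
    \begin{equation*}
        f(t) \coloneq e^{2 \pi i (x^1(t) - t)} - 1,
        \quad Q \coloneq \int_0^T \bigl( L(x_t, \dot{x}(t)) - 1 \bigr) \, \rd t.
    \end{equation*}
    Then, $f = 0$ on $(- \infty, 0]$, $|f| \leq 2$, and $\int_0^T |f'|^2 \, \rd t \leq 8 \pi^2 Q$.

    \begin{lemma} \label{lemma_lock}
        Suppose that there is $\kappa > 0$ such that $Q \geq \kappa |f(T)|^2$ for all $T > 0$ and $x \in \Lip(T, \xi_\ast)$.
        Then, $(S)$ fails for $\sigma(\xi) \coloneq 2 \kappa \cos 2 \pi \xi^1(0)$.
    \end{lemma}
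    \begin{proof}
        We have $\cos 2 \pi x^1(T) \geq \cos 2 \pi T - |f(T)|$ and $\kappa |f(T)|^2 - 2 \kappa |f(T)| \geq - \kappa$.
        Using the trajectory $t \mapsto t \be$ for the upper bound, we obtain
        \begin{equation*}
            2 \kappa \cos 2 \pi T - \kappa \leq \varphi_T(\xi_\ast) - T \leq 2 \kappa \cos 2 \pi T.
        \end{equation*}
        Hence, $c = 1$, and $\varphi_{T + 1 / 2}(\xi_\ast) - \varphi_T(\xi_\ast) - c / 2 \leq - 3 \kappa$ for all $T \in \mathbb{N}$.
    \end{proof}

    \begin{proof}[Proof of Theorem \ref{thm_Lip}]
        The function $|\sin \pi \cdot|$ is $1$-periodic and Lipschitz continuous.
        So, the Lagrangian \eqref{L_Lip} satisfies $(A.1)$ and $(A.2)$ with finitely many nonzero $a_j$, and it has the form \eqref{L_V} with $V(x_t) = \frac{\gamma}{2} |f(t) - f(t - h)|$.
        Since $f = 0$ on $(- \infty, 0]$,
        \begin{equation*}
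            \int_{T - h}^T |f| \, \rd t
            = \int_0^T \bigl( |f(t)| - |f(t - h)| \bigr) \, \rd t
            \leq \frac{2 Q}{\gamma}.
        \end{equation*}
        Therefore,
        \begin{equation*}
            |f(T)|
            \leq \frac{1}{h} \int_{T - h}^T |f| \, \rd t + \int_{T - h}^T |f'| \, \rd t
            \leq \frac{2 Q}{\gamma h} + 2 \pi \sqrt{2 h Q}.
        \end{equation*}
        Using this estimate if $Q \leq 1$ and the bound $|f| \leq 2$ if $Q > 1$, we get $|f(T)|^2 \leq C Q$.
        It remains to apply Lemma \ref{lemma_lock}.
    \end{proof}

    \begin{proof}[Proof of Theorem \ref{thm_kernel}]
        The proof consists of three steps.

        \smallskip

        \textit{Step 1: sufficiency.}
        Let $m$ be recurrent and $L \in \mathcal{L}(m)$.
        We apply Proposition \ref{prop_time} with a $\tau$-admissible $f$.
        Fix $t \in [T - R, T]$, and write
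        \begin{gather*}
            b \coloneq \dot{\beta}(t),
            \quad v \coloneq \dot{x}(t),
            \quad \eta \coloneq \tfrac{1}{2} (\eta_t^+ - \eta_t^-),
            \quad \bar{\eta} \coloneq \tfrac{1}{2} (\eta_t^+ + \eta_t^-), \\
            L_\pm \coloneq L \bigl( x_t \pm \eta + \bar{\eta}, v / (1 \pm b) \bigr).
        \end{gather*}
        Then, $U(t) = (L_+ + L_- - 2 L(x_t, v)) + b (L_+ - L_-)$.
        By $(B.1)$ and Lipschitz continuity in the velocity,
        \begin{align*}
            |L_\pm - L(x_t \pm \eta, v \mp b v)| & \leq C \Bigl( b^2 + \int |\bar{\eta}| \, \rd m \Bigr), \\
            |L_+ - L_-| & \leq C \Bigl( |b| + \int |\eta| \, \rd m \Bigr).
        \end{align*}
        Together with $(B.3)$ and the Cauchy--Schwarz inequality, this gives
        \begin{equation*}
            U(t) \leq C \Bigl( b^2 + \int |\eta|^2 \, \rd m + \int |\bar{\eta}| \, \rd m \Bigr).
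        \end{equation*}
        By \eqref{eta_1}, $|\eta| \leq 2 k_0 |\Delta|$ and $|\bar{\eta}| \leq 2 k_0 \tau$.
        If $t + \theta \geq \tau$, then \eqref{eta_2} with $\Omega(r) = C r$ yields $|\bar{\eta}(\theta)| \leq C (\Delta(t, \theta)^2 + \beta^\ast(t + \theta)^2)$.
        Integrating in $t$, we obtain
        \begin{equation*}
            \sup_K \bigl( \varphi_{T + \tau} + \varphi_{T - \tau} - 2 \varphi_T \bigr)
            \leq C \tau^2 \Bigl( \mathcal{E}(f) + \int_\R (f^\ast)^2 \, \rd t \Bigr)
            + C \tau R \, m \bigl( (- \infty, \tau + R - T) \bigr),
        \end{equation*}
        where $C$ does not depend on $f$.
        For fixed $f$, the last term tends to zero as $T \to \infty$.
        The first term can be made arbitrarily small by Proposition \ref{prop_energy}, (i).
        So, \eqref{concave} holds, and Lemma \ref{lemma_concave} gives $(S)$.

        If $\int |\theta| \, m(\rd \theta) < \infty$, then $\Psi(\omega) \leq C \omega$ on $[0, 1]$, so that $m$ is recurrent.
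        Moreover, $\sum_j j a_j < \infty$, and Lemma \ref{lemma_concave} gives $(C)$.

        \smallskip

        \textit{Step 2: necessity in} (i).
        Let $m$ not be recurrent.
        Consider the Lagrangian \eqref{L_V} with
        \begin{equation*}
            V(\xi) \coloneq \int \Bigl( 1 - \cos 2 \pi \bigl( \xi^1(0) - \xi^1(\theta) + \theta \bigr) \Bigr) \, m(\rd \theta).
        \end{equation*}
        It belongs to $\mathcal{L}(m)$, since $m(\{0\}) > 0$ and the cosine has bounded derivatives.
        In the notation of Lemma \ref{lemma_lock}, we have $V(x_t) = \frac{1}{2} \int |f(t) - f(t + \theta)|^2 \, m(\rd \theta)$.
        By Proposition \ref{prop_energy}, (ii),
        \begin{equation*}
            |f(T)|^2 \leq C \mathcal{E}(f(T + \cdot)) \leq 8 \pi^2 C Q.
        \end{equation*}
        By Lemma \ref{lemma_lock}, $(S)$ fails.

        \smallskip

        \textit{Step 3: necessity in} (ii).
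        Let $\int |\theta| \, m(\rd \theta) = \infty$.
        Take $\sigma \coloneq 0$ and
        \begin{equation*}
            L(\xi, v) \coloneq 1 + \tfrac{1}{2} |v|^2 + \int \bigl( 1 + \cos 2 \pi \xi^1(\theta) \bigr) \, m(\rd \theta),
        \end{equation*}
        which belongs to $\mathcal{L}(m)$.
        For the constant history $\be / 2$, we have $\varphi_T = T$, and hence $c = 1$.
        For the zero history, the integrand in the definition of $L(x_t, \dot{x}(t))$ equals $2$ for $\theta \leq - t$, whatever the trajectory is.
        Therefore,
        \begin{equation*}
            \varphi_T(0) - c T \geq 2 \int_0^T m \bigl( (- \infty, - t] \bigr) \, \rd t \to \infty
            \quad \text{as } T \to \infty,
        \end{equation*}
        and $(C)$ fails.
    \end{proof}

\end{document}
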